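\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\VC{{\mathrm{VC}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\eps}{\varepsilon}

\title{The VC-dimension of Latin squares and the Ruzsa--Szemer\'edi problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatami and Qian showed that the VC-dimension of the class of Latin squares of order $n$ lies between $n^2-(e+o(1))n^{5/3}$ and $n^2-\Omega(n)$, and raised the problem of finding its asymptotics. We show that the answer is governed by the $(6,3)$-problem of Ruzsa and Szemer\'edi. If $\rho(M)$ is the extremal density in that problem at order $M$, then the VC-dimension equals
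\[
n^2-n^{5/3}\,\rho\big(\lceil n^{1/3}\rceil\big)^{\Theta(1)}.
\]
In particular, it falls short of $n^2$ by $n^{5/3-o(1)}$, and yet by $o(n^{5/3})$. Thus the exponent $5/3$ is correct, while the constant $e$ can be replaced by a function that tends to zero. Up to a constant power, the rate at which it does so is equivalent to the $(6,3)$-problem.
\end{abstract}

\section{Introduction}

\paragraph*{Latin squares, critical sets and shattering:}
We view a \emph{partial Latin square} of order $n$ as a set of (row, column, symbol) triples in $[n]^3$, called \emph{entries}, no two of which agree in two coordinates. It is a \emph{Latin square} if it has $n^2$ entries. Let $\cL_n$ be the family of all Latin squares of order $n$.

A \emph{critical set} is a minimal partial Latin square that is contained in exactly one member of $\cL_n$. Hatami and Qian~\cite{HQ} proved that critical sets have $\Omega(n^2)$ entries, and Bean~\cite{Bean} has recently obtained the sharp bound $\lfloor n^2/4\rfloor$ conjectured by Nelder. At the other extreme, Ghandehari, Hatami and Mahmoodian~\cite{GHM} showed by counting that in some Latin squares every critical set has at least $n^2-(e+o(1))n^{5/3}$ entries.

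Hatami and Qian interpreted these questions in terms of learning theory, with $\cL_n$ as a concept class, and this led them to its VC-dimension. A set $S\subseteq[n]^3$ is \emph{shattered} if for every $A\subseteq S$ there is an $L\in\cL_n$ with $L\cap S=S\setminus A$. In other words, however we divide $S$ into required and forbidden entries, some Latin square complies. The \emph{VC-dimension} $\VC(\cL_n)$ is the largest size of a shattered set. A shattered set lies in a Latin square, so $\VC(\cL_n)\le n^2$. By combining the count of~\cite{GHM} with a lemma of Pajor, Hatami and Qian proved the first of the bounds
\begin{equation}\label{eq:old}
n^2-(e+o(1))n^{5/3}\le \VC(\cL_n)\le n^2-\Omega(n),
\end{equation}
and they noted the second. They left open the problems of improving the upper bound and of determining the asymptotics. We know of no later improvement to either side of~\eqref{eq:old}.

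\paragraph*{The $(6,3)$-problem:}
A partial Latin square is \emph{$(6,3)$-free} if any three of its entries involve at least seven rows, columns and symbols in total. Let $f(M)$ be the largest size of a $(6,3)$-free partial Latin square of order $M$, and put $\rho(M)=f(M)/M^2$. Estimating $f$ is the $(6,3)$-problem in its tripartite form. Ruzsa and Szemer\'edi~\cite{RS} proved that $\rho(M)\to0$, and they used Behrend's progression-free sets~\cite{Beh} to show that the decay is slow. Their construction and Fox's bound for the removal lemma~\cite{Fox} give
\begin{equation}\label{eq:rs}
e^{-O(\sqrt{\log M})}\le\rho(M)\le e^{-\Omega(\log^*M)},
\end{equation}
where $\log^*$ is the iterated logarithm. Closing this gap is a long-standing problem in extremal combinatorics.

\paragraph*{The VC-dimension of Latin squares:}
Our main result expresses the second-order term of $\VC(\cL_n)$ through $\rho$. We write $\rho_n=\rho(\lceil n^{1/3}\rceil)$.

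\begin{theorem}\label{thm:main}
Let $c=10^{-5}$. For sufficiently large $n$,
\[
n^2-\rho_n^{\,c}\,n^{5/3}\ \le\ \VC(\cL_n)\ \le\ n^2-\tfrac19\,\rho_n\,n^{5/3}.
\]
\end{theorem}

Together with~\eqref{eq:rs}, this improves both sides of~\eqref{eq:old} and determines the exponent.

\begin{corollary}\label{cor:main}
We have
\[
n^{5/3}e^{-O(\sqrt{\log n})}\le n^2-\VC(\cL_n)\le n^{5/3}e^{-\Omega(\log^*n)}.
\]
In particular, $n^2-\VC(\cL_n)$ is both $n^{5/3-o(1)}$ and $o(n^{5/3})$.
\end{corollary}

Theorem~\ref{thm:main} also applies in the opposite direction. Improving the form of either bound in Corollary~\ref{cor:main}, beyond the implied constants, is equivalent to improving the corresponding bound in~\eqref{eq:rs}. Even the estimate $\VC(\cL_n)=n^2-o(n^{5/3})$ implies the Ruzsa--Szemer\'edi theorem, and hence Roth's theorem on three-term progressions.

The connection comes from the following result.

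\begin{theorem}\label{thm:free}
Let $n$ be sufficiently large.
\begin{enumerate}
\item[(a)] Every Latin square of order $n$ has a $(6,3)$-free subset of size at least $\frac13\rho_n n^{5/3}$.
\item[(b)] In some Latin square of order $n$, every $(6,3)$-free subset has size at most $\rho_n^{1/6}n^{5/3}$.
\end{enumerate}
\end{theorem}

The closest earlier work is that of Nie, Spiro and Verstra\"ete~\cite{NSV} on the largest subgraph without a loose triangle in a random triple system. At edge probability $1/n$ they bound its size between $n^{5/3}e^{-O(\sqrt{\log n})}$ and $n^{5/3}(\log n)^{O(1)}$. Part~(a) is their random homomorphism argument, applied to a Latin square. Part~(b), like their upper bound, uses the container method~\cite{KW,BMS,ST}. Here we cannot afford a logarithmic loss, and we avoid it by taking fingerprints made of whole entries and containers made of pairs.

The upper bound in Theorem~\ref{thm:main} follows quickly from part~(a). The main task is the lower bound, for which we construct a shattered set instead of counting. We show that in a suitable random Latin square, \emph{every} set of entries outside a small reserved set can be replaced by new entries, leaving $o(n^{2/3})$ gaps in each row, column and symbol. Linear programming duality and part~(b) control the total number of gaps, and a separate argument controls the number in each line. The gaps are then filled using $o(n^{2/3})$ additional rows, columns and symbols.

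\section{Proof of Main Theorems}

We identify the rows, columns and symbols with the three parts of $K_{n,n,n}$, and triples with triangles. Graphs are treated as sets of edges. A partial Latin square $A$ is then a set of edge-disjoint triangles, and its \emph{shadow} $\partial A$ is the union of their edges. We write $\deg_A(v)$ for the number of entries of $A$ containing a vertex $v$, and $\deg_G(v)$ for the degree of $v$ in a graph $G$.

A triangle of $\partial A$ that is not in $A$ has its edges in three different entries, and these entries span six vertices. Conversely, three entries on six vertices arise only in this way. Thus $A$ is $(6,3)$-free if and only if every triangle of $\partial A$ belongs to $A$. We call $A$ \emph{rigid} if it is the only decomposition of $\partial A$ into triangles. Every $(6,3)$-free set is rigid, and subsets of rigid sets are rigid.

Throughout, $n$ is sufficiently large, implied constants are absolute, and $\rho=\rho_n$. We will often use that $\rho=o(1)$ and $\rho=n^{-o(1)}$. Taking $\lfloor M'/M\rfloor$ disjoint copies of an extremal example shows that
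\begin{equation}\label{eq:mono}
\frac{f(M)}{M}\le 2\,\frac{f(M')}{M'}\qquad\text{for }M\le M'.
\end{equation}
We will use the following two theorems.

\begin{theorem}[Jain and Pham~\cite{JP}, Keevash~\cite{Kee}]\label{thm:spread}
There is a constant $\kappa\ge1$ such that, for all large $n$, there is a random Latin square $\bL$ of order $n$ with $\Pr[A\subseteq\bL]\le(\kappa/n)^{|A|}$ for every $A\subseteq[n]^3$.
\end{theorem}

The symbol $\bL$ always denotes this random square.

\begin{theorem}[Molloy and Reed~\cite{MR}]\label{thm:MR}
A $3$-uniform hypergraph of maximum degree at most $D$, in which any two hyperedges share at most one vertex, can be partitioned into at most $D+O(D^{2/3}\log^4D)$ matchings.
\end{theorem}

\subsection{$(6,3)$-free subsets of Latin squares, Theorem~\ref{thm:free}}

\begin{proof}[Proof of Theorem~\ref{thm:free}(a)]
Let $L\in\cL_n$ and $M=\lceil n^{1/3}\rceil$. Fix a $(6,3)$-free partial Latin square $A^*$ of order $M$ with $f(M)$ entries. Map each vertex of $K_{n,n,n}$ independently to a uniformly random vertex in the corresponding part of $K_{M,M,M}$, and call this map $\phi$. Form $A$ by keeping each $\tau\in L$ with $\phi(\tau)\in A^*$ independently with probability $1/2$. The expected size of $A$ is $n^2f(M)/(2M^3)$.

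The edges of a triangle $(i,j,k)\notin L$ lie in entries $(i',j,k)$, $(i,j',k)$, $(i,j,k')$ of $L$, where $i'\ne i$, $j'\ne j$ and $k'\ne k$. If all three are in $A$, then $\phi(i,j,k)$ is a triangle of $\partial A^*$, and so it belongs to $A^*$. Since an edge lies in at most one entry of $A^*$, it follows that $\phi(i')=\phi(i)$, $\phi(j')=\phi(j)$ and $\phi(k')=\phi(k)$. Hence the expected number of triangles of $\partial A$ outside $A$ is at most
\[
n^3\cdot\frac{f(M)}{8M^6}\le\frac{n^2f(M)}{8M^3}.
\]
Deleting one entry for each such triangle leaves a $(6,3)$-free set, whose expected size is at least $3\rho n^2/(8M)\ge\rho n^{5/3}/3$.
\end{proof}

For part~(b) we need a container lemma. Its proof is a variant of the standard algorithm~\cite{KW,BMS,ST}.

\begin{lemma}\label{lem:cont}
Let $d$ be a positive integer. Every $(6,3)$-free partial Latin square $A$ of order $n$ has a subset $F$ with $|F|\le 6n^2/d$ for which $\partial(A\setminus F)\subseteq G(F)$. Here $G(F)\subseteq K_{n,n,n}\setminus\partial F$ is a graph that depends only on $F$ and $d$, and each of its edges lies in fewer than $d^2$ of its triangles.
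\end{lemma}

\begin{proof}
Fix an order on the edges of $K_{n,n,n}$. We maintain a set $F\subseteq A$, a graph $G$, and an auxiliary graph $H$ whose vertices are the edges of $G$. Initially $F=\emptyset$, $G=K_{n,n,n}$, and $H$ has no adjacent pairs. An edge deleted from $G$ is also deleted from $H$.

If some edge of $G$ has at least $d$ neighbours in $H$, let $a$ be the first such edge, and say that the step has type~1. Otherwise, if some edge lies in at least $d^2$ triangles of $G$, let $a$ be the first such edge, and say that the step has type~2. If neither exists, stop.

If $a\notin\partial A$, delete $a$ from $G$. If $a$ lies in an entry $\tau\in A$, call the step \emph{positive} and do the following.
\begin{itemize}
\item In type 1, delete all $H$-neighbours of $a$ from $G$.
\item In type 2, for every triangle of $G$ containing $a$, join its other two edges in $H$.
\item In both types, then add $\tau$ to $F$ and delete its edges from $G$.
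\end{itemize}

Between steps, $G$ is disjoint from $\partial F$, and any two edges adjacent in $H$ form a triangle with an edge of $\partial F$. Consider an $H$-neighbour $b$ of $a$ in a positive step of type~1. If $b\in\partial A$, then the triangle containing $a$ and $b$ lies in $\partial A$, so it is an entry. It has an edge in $\partial F$, so it belongs to $F$, which contradicts $a\in G$. Hence $\partial(A\setminus F)\subseteq G$ is maintained.

There are at most $3n^2/d$ positive steps of type~1, as each deletes at least $d$ edges. A step of type~2 occurs only when all degrees in $H$ are less than $d$, and it raises each of them by at most one. So these degrees never exceed $d$. Charge each pair ever joined in $H$ to whichever member is deleted first, or to either member if both survive. This shows that at most $3n^2d$ pairs are ever joined. A pair determines the edge $a$ that completes it to a triangle, so each positive step of type~2 joins at least $d^2$ new pairs. There are therefore at most $3n^2/d$ such steps, and $|F|\le6n^2/d$.

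Finally, running the algorithm on the final set $F$ in place of $A$ reproduces every step. Thus the final graph $G$ depends only on $F$ and $d$.
\end{proof}

The next lemma proves Theorem~\ref{thm:free}(b).

\begin{lemma}\label{lem:free}
With probability $1-o(1)$, every $(6,3)$-free subset of $\bL$ has size at most $\rho^{1/6}n^{5/3}$.
\end{lemma}

\begin{proof}
Put $\gamma=\rho^{1/5}$, $d=\lceil n^{1/3}/\gamma\rceil$ and $M=\lfloor n/(6d^2)\rfloor=(1+o(1))\gamma^2n^{1/3}/6$.

We first bound the number $T$ of triangles in a graph $G(F)$ from Lemma~\ref{lem:cont}. Keep a uniformly random set of $M$ vertices in each part. A triangle survives with probability $(M/n)^3$. Given that it does, the expected number of other surviving triangles that share an edge with it is at most $3d^2M/n\le1/2$. The surviving triangles that share no edge with another surviving triangle form a $(6,3)$-free partial Latin square of order $M$. Hence $T(M/n)^3/2\le f(M)$. By~\eqref{eq:mono},
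\[
T=O\big(\rho n^{1/3}\cdot n^3/M^2\big)=O(\gamma n^{8/3}).
\]

Let $t=\lceil\rho^{1/6}n^{5/3}/2\rceil$, and note that $6n^2/d\le6\gamma n^{5/3}=o(t)$. If the conclusion fails, then $\bL$ contains a $(6,3)$-free set $F$ of size $s\le6\gamma n^{5/3}$, together with $t$ triangles of $G(F)$. These triangles are not in $F$. Since $F$ is determined by its shadow, there are at most $\binom{n^2}{s}^3$ choices for it. By Theorem~\ref{thm:spread}, the probability of failure is at most
\[
\sum_{s\le6\gamma n^{5/3}}\binom{n^2}{s}^3\Big(\frac\kappa n\Big)^{s}\cdot\Big(\frac{O(\gamma n^{8/3})}{nt}\Big)^{t}
\le\exp\Big(O\big(\gamma\log(1/\gamma)\,n^{5/3}\big)\Big)\cdot e^{-t}=o(1).
\]
Here we used $\binom{n^2}{s}^3(\kappa/n)^s\le(e^3\kappa n^5/s^3)^s$ and $\gamma\log(1/\gamma)=o(\rho^{1/6})$.
\end{proof}

\subsection{The upper bound in Theorem~\ref{thm:main}}

Let $S$ be shattered. Choose $L\in\cL_n$ containing $S$, and put $U=L\setminus S$. Let $A\subseteq L$ be the $(6,3)$-free set given by Theorem~\ref{thm:free}(a), and put $A'=A\cap S$. There is an $L'\in\cL_n$ with $L'\cap S=S\setminus A'$.

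Consider an entry of $L'$ that has an edge in $\partial A'$. It is edge-disjoint from the entries of $S\setminus A'$, so it lies in $\partial A'\cup\partial U$. It does not belong to $A'$, which is $(6,3)$-free, so it has an edge in $\partial U$. There are thus at most $3|U|$ such entries, and each covers at most two edges of $\partial A'$. Together they cover all $3|A'|$ of these edges, so $|A'|\le2|U|$. Therefore
\[
n^2-|S|=|U|\ge\tfrac13|A|\ge\tfrac19\rho n^{5/3}.
\]

\subsection{Replacing an arbitrary set of entries}

The goal of this subsection is Lemma~\ref{lem:replace}, the main ingredient of the lower bound.

\paragraph*{Rigid subsets}
We begin with a first moment estimate in the spirit of~\cite{GHM}.

\begin{lemma}\label{lem:rigid}
Let $G\subseteq K_{n,n,n}$ have $g_1,g_2,g_3$ edges between the three pairs of parts, and let $t$ be a positive integer with $t^3\ge e^4\kappa\,g_1g_2g_3/n$. The probability that $\bL$ has a rigid subset $A$ with $|A|\ge t$ and $\partial A\subseteq G$ is at most $e^{-t}$.
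\end{lemma}

\begin{proof}
We may assume that $|A|=t$. A rigid set is determined by its shadow, so the probability is at most
\[
\binom{g_1}{t}\binom{g_2}{t}\binom{g_3}{t}\Big(\frac\kappa n\Big)^t\le\Big(\frac{e^3\kappa\,g_1g_2g_3}{nt^3}\Big)^t\le e^{-t}.\qedhere
\]
\end{proof}

Apply this with $t\ge3n$ to each of the $8^n$ induced subgraphs of $K_{n,n,n}$. With probability $1-o(1)$, for all sets $X_1,X_2,X_3$ of rows, columns and symbols, every rigid $A\subseteq\bL\cap(X_1\times X_2\times X_3)$ satisfies
\begin{equation}\label{eq:box}
|A|=O\big((|X_1||X_2||X_3|)^{2/3}n^{-1/3}+n\big).
\end{equation}

\paragraph*{Covering most edges}
The next lemma says that a large $(6,3)$-free subset is the only obstruction to replacing most of a partial Latin square. Its last step is a standard sampling and deletion argument; compare~\cite{FZ}.

\begin{lemma}\label{lem:lp}
Let $\gamma>0$ be sufficiently small, and let $A$ be a partial Latin square. Then either $\partial A$ contains at least $(1-\gamma)|A|$ edge-disjoint triangles that are not in $A$, or $A$ has a $(6,3)$-free subset of size at least $\gamma^{12}|A|$.
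\end{lemma}

\begin{proof}
Let $\mathcal T$ be the set of triangles of $\partial A$ that are not in $A$, and put $D=\lceil\gamma^{-5}\rceil$. Let $\mu$ be the maximum of $\sum_{\tau\in\mathcal T}x_\tau$ subject to $0\le x_\tau\le1$ and $\sum_{\tau\ni a}x_\tau\le D$ for every edge $a\in\partial A$.

Suppose that $\mu\ge(1-\gamma/2)D|A|$. An optimal vertex of the feasible polytope has at most $|\partial A|=3|A|$ fractional coordinates. So there are at least $\mu-3|A|$ triangles in $\mathcal T$ that together use each edge at most $D$ times. Regard them as hyperedges on the vertex set $\partial A$. By Theorem~\ref{thm:MR}, they include at least
\[
\frac{\mu-3|A|}{D+D^{3/4}}\ge(1-\gamma)|A|
\]
edge-disjoint triangles.

Suppose instead that $\mu<(1-\gamma/2)D|A|$. By duality there are weights $w_a\ge0$ such that, writing $w(\tau)=\sum_{a\in\tau}w_a$,
\begin{equation}\label{eq:dual}
D\sum_{a\in\partial A}w_a+\sum_{\tau\in\mathcal T}\max\{0,1-w(\tau)\}<(1-\gamma/2)D|A|.
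\end{equation}
The entries of $A$ have average weight below $1-\gamma/2$, so at least $\gamma|A|/4$ of them have weight at most $1-\gamma/4$. Cut $[0,1]$ into at most $25/\gamma$ intervals of length at most $\gamma/24$. Classify these entries by the intervals containing the weights of their row--column, row--symbol and column--symbol edges. The largest class $A'$ has size at least $\gamma^5|A|$, and every triangle of $\partial A'$ has weight at most $1-\gamma/8$. By~\eqref{eq:dual}, the number of triangles of $\partial A'$ outside $A'$ is at most
\[
8D|A|/\gamma\le\gamma^{-12}|A'|/2.
\]
Keep each entry of $A'$ with probability $\gamma^6$, and then delete one entry for each of these triangles that survives. The result is $(6,3)$-free, and its expected size is at least $\gamma^6|A'|/2\ge\gamma^{12}|A|$.
\end{proof}

\paragraph*{Covering edges at vertices of large degree}
Lemma~\ref{lem:lp} gives no control at individual vertices. As in the cover-down step of iterative absorption~\cite{BKLO}, we will pair up the edges at a vertex using a reserved graph. The difficulty is that the reserve is very sparse and may be exhausted locally. We show that the entries for which this happens lie in one of a few sparse graphs, so that Lemma~\ref{lem:rigid} applies to them.

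Set
\[
\eta_j=2^{-j}\rho^{1/200},\qquad \eps_j=\eta_j^{0.01},\qquad p_j=\eps_jn^{-1/3},\qquad q=\lceil n^{0.1}\rceil,\qquad \ell=\lceil n^{1/2}\rceil,
\]
and let $J$ be the largest integer with $\eta_J\ge n^{-0.7}$. Then $J=O(\log n)$, $\sum_j\eps_j=O(\eps_0)$ and $\eps_0=\rho^{1/20000}$.

Choose edge-disjoint graphs $Z_{j,i}$, for $0\le j\le J$ and $1\le i\le q$, by placing each edge of $K_{n,n,n}$ independently in $Z_{j,i}$ with probability $p_j/q$. Write $Z_j=\bigcup_iZ_{j,i}$ and $Z=\bigcup_jZ_j$. Since $p_j\ell/q\ge n^{0.05}$, Chernoff's inequality and a union bound show that we may fix these graphs, before drawing $\bL$, so that the following hold.
\begin{enumerate}
\item[(Z1)] The maximum degree of $Z$ is $O(\eps_0n^{2/3})$.
\item[(Z2)] If $X$ and $Y$ lie in different parts and $|X|,|Y|\ge\ell$, then each $Z_{j,i}$ has at least $p_j|X||Y|/(2q)$ edges between $X$ and $Y$.
\end{enumerate}
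If a triangle has exactly one edge in $Z$, its \emph{apex} is the vertex opposite that edge.

\begin{lemma}\label{lem:degree}
With probability $1-o(1)$, the following holds for every rigid $A\subseteq\bL$ with $\partial A\cap Z=\emptyset$ and $|A|\le\eta_0n^{5/3}$. There is a set $Q$ of edge-disjoint triangles, each with one edge in $Z$ and two in $\partial A$, such that for every vertex $v$, all but $O(\eps_0n^{2/3})$ of the edges of $\partial A$ at $v$ lie in triangles of $Q$ with apex $v$.
\end{lemma}

\begin{proof}
We work in rounds $j=0,\dots,J$. Round $j$ starts with a set $A_j\subseteq A$ of size at most $\eta_jn^{5/3}$, where $A_0=A$. It produces a subset $A_{j+1}\subseteq A_j$ of size at most $\eta_{j+1}n^{5/3}$, with $A_{J+1}=\emptyset$. It also produces edge-disjoint triangles, each with one edge in $Z_j$ and two in $\partial(A_j\setminus A_{j+1})$, such that:
\begin{enumerate}
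\item[($*$)] For every $v$, all but at most $4\eps_jn^{2/3}$ of the edges of $\partial(A_j\setminus A_{j+1})$ at $v$ lie in these triangles with apex $v$.
\end{enumerate}
Taking the union over all rounds will prove the lemma. Fix $j$, and abbreviate $\eta=\eta_j$, $\eps=\eps_j$ and $p=p_j$.

\medskip\noindent\emph{Step 1: a family of sparse graphs.}
We define a family $\cG_j$ that does not depend on $\bL$. Let $V_1,V_2,V_3$ be the three parts, in any order. First, $\cG_j$ contains the complete tripartite graph on $X_1,X_2,X_3$, where $X_i\subseteq V_i$, whenever $|X_1|\le\eta^{0.99}n$ and either
\[
X_2=V_2\ \text{ and }\ |X_3|\le\eta^{0.6}n,\qquad\text{or}\qquad |X_2|,|X_3|\le\eta^{0.3}n.
\]
Second, choose an index $i$, a graph $B_i\subseteq Z_{j,i}$, a set $R\subseteq V_1$ with $|R|\le\eta^{0.99}n$, and $\ell$-element sets $X_v\subseteq V_2$ and $Y_v\subseteq V_3$ for all $v\in R$. Let $\Gamma_i(X_v)$ be the set of vertices in $V_3$ that have no neighbour in $X_v$ in the graph $Z_{j,i}\setminus B_i$. Define $\Gamma_i(Y_v)\subseteq V_2$ in the same way. If
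\begin{equation}\label{eq:three}
|B_i|\le\frac{4\eta n^{5/3}}q,\qquad\sum_{v\in R}|\Gamma_i(X_v)|\le12\eta^{1.68}n^2,\qquad\sum_{v\in R}|\Gamma_i(Y_v)|\le12\eta^{1.38}n^2,
\end{equation}
then we include in $\cG_j$ the graph formed by all edges between $V_2$ and $V_3$, together with all edges from each $v\in R$ to $\Gamma_i(X_v)\cup\Gamma_i(Y_v)$.

In the notation of Lemma~\ref{lem:rigid}, every member of $\cG_j$ has $g_1g_2g_3\le144\eta^{3.06}n^6$. Since $\eta\ge n^{-0.7}$,
\[
\log|\cG_j|=O\big((\eta^{0.3}n+\eta n^{5/3}/q+\eta^{0.99}n\ell)\log n\big)=o(\eta^{1.01}n^{5/3}).
\]
Also $\eta=o(1)$ and $\eta^{1.01}n^{5/3}\ge n^{0.9}$. By Lemma~\ref{lem:rigid}, with probability $1-o(1)$ the following holds for all $j$ simultaneously.
\begin{enumerate}
\item[($**$)] A rigid subset of $\bL$ whose shadow lies in a member of $\cG_j$ has at most $\eta^{1.01}n^{5/3}$ entries.
\end{enumerate}
The rest of the proof uses only this property of $\bL$.

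\medskip\noindent\emph{Step 2: rotations.}
In round $j$, the degree of a vertex always means $\deg_{A_j}$. Each part has at most $\eta^{1-\alpha}n$ vertices of degree greater than $\eta^\alpha n^{2/3}$, for any $\alpha$. Call a vertex \emph{heavy} if its degree exceeds $\eps n^{2/3}$. Property $(*)$ is automatic at all other vertices.

Suppose that we are given disjoint groups of entries of $A_j$, where the entries of each group share a vertex $v$ and have no other heavy vertex. Write the entries of a group as $(v,x,y)$, with the vertices $x$ in one part and the vertices $y$ in the other. We keep a set $B\subseteq Z_j$ of used edges, which is initially empty and is shared by all groups. Within each group, draw an arc from $(v,x,y)$ to $(v,x',y')$ if $xy'\in Z_j\setminus B$. There are no loops, since $\partial A\cap Z=\emptyset$.

If a group contains a directed cycle $(v,x_1,y_1),\dots,(v,x_r,y_r)$, we \emph{rotate} it. That is, we select the triangles $(v,x_s,y_{s+1})$, with indices modulo $r$, add their edges $x_sy_{s+1}$ to $B$, and remove the $r$ entries from the group. The selected triangles have apex $v$ and cover all edges at $v$ of the removed entries. We continue until no group has a directed cycle.

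The selected triangles are edge-disjoint, and
\begin{equation}\label{eq:B}
|B|\le|A_j|,\qquad \deg_B(u)\le\deg_{A_j}(u)\quad\text{for every vertex }u.
\end{equation}
Since no cycles remain, the entries left in each group can be ordered as $(v,x_1,y_1),\dots,(v,x_r,y_r)$ so that
\begin{equation}\label{eq:order}
x_sy_{s'}\notin Z_j\setminus B\qquad\text{whenever }s<s'.
\end{equation}

\medskip\noindent\emph{Step 3: the rounds $j<J$.}
Write each entry that contains a heavy vertex as $(v,x,y)$ with $\deg(v)\ge\deg(y)\ge\deg(x)$, breaking ties arbitrarily. Its \emph{type} is the ordered list $(V_1,V_2,V_3)$ of the parts containing $v,x,y$. Call the entry \emph{good} if
\[
\deg(x)\le\eta^{0.7}n^{2/3}\qquad\text{and}\qquad\deg(y)\le\eta^{0.4}n^{2/3},
\]
and \emph{bad} otherwise. The bad entries of a given type lie in two of the complete tripartite graphs in $\cG_j$. By $(**)$, there are at most $12\eta^{1.01}n^{5/3}$ bad entries altogether.

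A good entry has exactly one heavy vertex. Group the good entries by this vertex and by type, and perform the rotations. Let $A_{j+1}$ consist of the bad entries and the good entries that were not rotated. Then $(*)$ holds, because every entry of $A_j\setminus A_{j+1}$ containing a heavy vertex $v$ was rotated at $v$. It remains to bound the number of unrotated good entries.

Fix a type $(V_1,V_2,V_3)$. Let $R$ be the set of heavy vertices $v\in V_1$ whose group of this type has more than $2\ell$ entries left. For $v\in R$, use the order in~\eqref{eq:order}, and put
\[
X_v=\{x_1,\dots,x_\ell\},\qquad Y_v=\{y_{r-\ell+1},\dots,y_r\}.
\]
For each $i$, let $B_i=B\cap Z_{j,i}$ and define $\Gamma_i$ as in Step~1. By~\eqref{eq:order}, whenever $\ell<s\le r-\ell$ we have
\begin{equation}\label{eq:middle}
y_s\in\Gamma_i(X_v)\quad\text{and}\quad x_s\in\Gamma_i(Y_v)\qquad\text{for all }i.
\end{equation}
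Every edge of $Z_{j,i}$ between $X_v$ and $\Gamma_i(X_v)$ lies in $B_i$. So (Z2) gives
\[
|\Gamma_i(X_v)|\le\ell+\frac{2q}{p\ell}\sum_{x\in X_v}\deg_{B_i}(x).
\]
Average this over $i$. By~\eqref{eq:B} and the definition of a good entry,
\[
\frac1q\sum_{i=1}^q|\Gamma_i(X_v)|\le\ell+\frac{2\eta^{0.7}n^{2/3}}p\le3\eta^{0.69}n,
\]
where we used $\eta\ge n^{-0.7}$. In the same way, the average of $|\Gamma_i(Y_v)|$ is at most $3\eta^{0.39}n$.

Since $|R|\le\eta^{0.99}n$ and $|B|\le\eta n^{5/3}$, Markov's inequality shows that each inequality in~\eqref{eq:three} fails for at most $q/4$ values of $i$. Hence all three hold for some $i$. By~\eqref{eq:middle}, the unrotated good entries of this type lie in a single member of $\cG_j$, apart from at most $2\ell$ for each heavy vertex. Applying $(**)$ and summing over the six types, we obtain
\[
|A_{j+1}|\le18\eta^{1.01}n^{5/3}+12\ell\,\eta^{0.99}n\le\tfrac12\eta n^{5/3}.
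\]

\medskip\noindent\emph{Step 4: the round $j=J$.}
Now $n^{-0.7}\le\eta<2n^{-0.7}$. Hence $|A_J|<2n^{29/30}$, $\eps\ge n^{-0.007}$, and there are $O(n^{0.31})$ heavy vertices. In particular, each heavy vertex lies in at most $\eps n^{2/3}$ entries that contain a second heavy vertex.

Group the entries that have exactly one heavy vertex according to that vertex, and perform the rotations. Suppose that some group has $r\ge\eps n^{2/3}$ entries left. Apply (Z2) to the first $\lfloor r/2\rfloor$ vertices $x_s$ and the last $\lfloor r/2\rfloor$ vertices $y_s$, and sum over $i$. By~\eqref{eq:order},
\[
|B|\ge\tfrac12p\lfloor r/2\rfloor^2\ge\eps^3n/9\ge n^{0.979}/9>|A_J|,
\]
which contradicts~\eqref{eq:B}. So each heavy vertex lies in at most $2\eps n^{2/3}$ unrotated entries, and $(*)$ holds with $A_{J+1}=\emptyset$.
\end{proof}

\paragraph*{The replacement lemma}
We now combine the two covering arguments.

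\begin{lemma}\label{lem:replace}
There is an $L\in\cL_n$ with the following properties, where $U$ is the set of entries of $L$ that have an edge in $Z$.
\begin{enumerate}
\item[(i)] Every vertex $v$ has $\deg_U(v)=O(\eps_0n^{2/3})$.
\item[(ii)] For every $A\subseteq L\setminus U$, there is a set $Q$ of edge-disjoint triangles in $\partial A\cup Z$ such that $Q\cap A=\emptyset$ and the graph $\partial A\setminus\partial Q$ has maximum degree $O(\eps_0n^{2/3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $\deg_Z(v)$ entries through $v$ have an edge of $Z$ incident with $v$. The probability that at least $u$ entries of $\bL$ through $v$ have their opposite edge in $Z$ is at most
\[
\binom{|Z|}u\Big(\frac\kappa n\Big)^u\le\Big(\frac{e\kappa|Z|}{nu}\Big)^u.
\]
By (Z1), this is at most $e^{-u}$ when $u$ is a large constant multiple of $\eps_0n^{2/3}$. Thus (i) holds with probability $1-o(1)$. Fix an outcome $L$ of $\bL$ that satisfies (i), the bound~\eqref{eq:box}, and the conclusions of Lemmas~\ref{lem:free} and~\ref{lem:degree}.

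Let $A\subseteq L\setminus U$. If $A$ is not rigid, let $A^*$ be another triangle decomposition of $\partial A$. Then $A^*\setminus A$ decomposes $\partial(A\setminus A^*)$ and contains no entry of $L$. We put these triangles into $Q$ and continue with the smaller set $A\cap A^*$. We may therefore assume that $A$ is rigid. Then $|A|=O(n^{5/3})$ by~\eqref{eq:box}.

Put $\theta=\rho^{1/400}$. There is a set $Q_1$ of edge-disjoint triangles of $\partial A$, none of them in $A$, with
\[
|\partial A\setminus\partial Q_1|\le C\theta^5n^{5/3}
\]
for an absolute constant $C$. Indeed, if $|A|\le\theta^5n^{5/3}$ we take $Q_1=\emptyset$. Otherwise we apply Lemma~\ref{lem:lp} with $\gamma=\theta^5$. Its second alternative is excluded by Lemma~\ref{lem:free}, because $\gamma^{13}=\rho^{13/80}>\rho^{1/6}$.

Let $Y$ initially be the set of vertices whose degree in $\partial A\setminus\partial Q_1$ exceeds $\theta n^{2/3}$. Then $|Y|\le k$, where $k=\lceil2C\theta^4n\rceil$. As long as some vertex outside $Y$ has more than $\theta n^{2/3}$ neighbours in $Y$ in the graph $\partial A$, add it to $Y$.

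This process stops before $k$ vertices have been added. Otherwise, a set of at most $2k$ vertices would span at least $k\theta n^{2/3}$ edges of $\partial A$. Then $\Omega(\theta^5n^{5/3})$ entries of $A$ would have two vertices in this set, whereas~\eqref{eq:box} allows only $O(k^{4/3}n^{1/3}+n)=O(\theta^{16/3}n^{5/3})$.

Let $A'$ be the set of entries of $A$ that meet the final set $Y$. By~\eqref{eq:box},
\[
|A'|=O(\theta^{8/3}n^{5/3})\le\theta^2n^{5/3}=\eta_0n^{5/3}.
\]
Let $Q_2$ be given by Lemma~\ref{lem:degree} applied to $A'$. Let $Q$ consist of the triangles of $Q_1$ that avoid $Y$ and the triangles of $Q_2$ whose apex is in $Y$. These are edge-disjoint, since every edge of a triangle of the second kind meets $Y$ or lies in $Z$. None of them belongs to $A$.

If $v\in Y$, then all edges of $\partial A$ at $v$ are in $\partial A'$, and $Q$ covers all but $O(\eps_0n^{2/3})$ of them. If $v\notin Y$, then $Q_1$ misses at most $\theta n^{2/3}$ edges at $v$. Moreover, at most $\theta n^{2/3}$ triangles of $Q_1$ through $v$ meet $Y$, because each uses an edge from $v$ to $Y$. So $Q$ misses at most $3\theta n^{2/3}\le3\eps_0n^{2/3}$ edges at $v$.
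\end{proof}

\subsection{The lower bound in Theorem~\ref{thm:main}}

It remains to complete the partial squares produced by Lemma~\ref{lem:replace}. The next lemma is a special case of a theorem of Cruse~\cite{Cru}. We include a proof by Hilton's amalgamation method~\cite{Hil}.

\begin{lemma}\label{lem:embed}
Let $P$ be a partial Latin square of order $n$, let $m$ be a positive integer, and put $g(v)=n-\deg_P(v)$. Suppose that $g(v)\le m$ for every vertex $v$, and that the sum of $m-g(v)$ over the rows is at most $m^2$. Then there is an $L'\in\cL_{n+m}$ with $L'\cap[n]^3=P$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the sum of $m-g(v)$ over one part. It is the same for all three parts. Add one new vertex of weight $m$ to each part, and give the old vertices weight $1$. Form a multiset of triples from:
\begin{itemize}
\item the entries of $P$;
\item each edge of $K_{n,n,n}\setminus\partial P$, together with the new vertex in the third part;
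\item each old vertex $v$, together with the new vertices in the other two parts, taken $m-g(v)$ times;
\item the three new vertices, taken $m^2-\sigma$ times.
\end{itemize}
For any two vertices in different parts, the number of triples containing both is the product of their weights.

The triples through a new vertex define a bipartite multigraph on the other two parts, in which a vertex of weight $w$ has degree $mw$. Temporarily split each such vertex into $w$ vertices of degree $m$. By K\"onig's theorem, the resulting regular multigraph is a union of $m$ perfect matchings. Replace the new vertex by $m$ vertices of weight $1$, one for each matching, and distribute its triples accordingly. This preserves the product property. After doing so in all three parts we have the required Latin square.
\end{proof}

To meet these hypotheses we need to adjust degrees almost exactly. Call a real function on the vertices \emph{balanced} if its sums over the three parts are equal.

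\begin{lemma}\label{lem:adjust}
Let $L\in\cL_n$, let $U\subseteq L$ have maximum degree $o(n)$, and let $n^{0.6}\le m\le n^{2/3}$. There is a set $W\subseteq L\setminus U$ of size $(2+o(1))mn$ with the following property. For every balanced function $h$ satisfying $|h(v)-m|\le m/100$ for all $v$, some $W'\subseteq W$ satisfies $|\deg_{W'}(v)-h(v)|\le3$ for all $v$.
\end{lemma}

\begin{proof}
Put each entry of $L\setminus U$ into $W$ independently with probability $2m/n$. Consider two distinct vertices $u,v$ and a part containing neither. As $w$ ranges over this part, the entries of $L$ containing $uw$ and $vw$ are all distinct and lie outside $U$, once we exclude $o(n)$ values of $w$. Each excluded $w$ either involves an entry of $U$ or is the unique vertex with $uvw\in L$. By Chernoff's inequality, we can therefore fix $W$ so that all degrees $\deg_W(v)$ are $(2+o(1))m$, and any two distinct vertices have $(4+o(1))m^2/n$ common neighbours in $\partial W$ in each part containing neither.

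Let $N$ be the adjacency matrix of $\partial W$ divided by $2m$, and let $\|\cdot\|$ be the maximum norm. The row sums of $N$ are $2+o(1)$. The entries of $N^2$ are $O(1/m)$ on the diagonal, $(2+o(1))/n$ for distinct vertices in one part, and $(1+o(1))/n$ otherwise. Hence $\|N^2z_0\|=o(\|z_0\|)$, uniformly over all functions $z_0$ that sum to zero on each part.

For $y:W\to\mathbb R$, put $(\Phi y)(v)=\sum_{\tau\ni v}y(\tau)$. The function $\Phi y$ is always balanced. Given a balanced function $z$, write $z=\bar z+z_0$, where $\bar z$ is constant and $z_0$ sums to zero on each part. Set
\[
\psi=\bar z/3+(I-N)z_0,\qquad y(\tau)=\frac1{2m}\sum_{v\in\tau}\psi(v).
\]
Then $\|\psi\|\le7\|z\|$, so $\|y\|\le21\|z\|/(2m)$. Up to errors of norm $o(\|z\|)$, we have
\[
\Phi y\approx(I+N)\psi\approx\bar z+(I-N^2)z_0\approx z.
\]
The error $z-\Phi y$ is again balanced. Iterating and summing a geometric series gives an exact solution of $\Phi y=z$ with $\|y\|\le11\|z\|/m$.

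Apply this to $z=h-\frac12\deg_W$, which has norm at most $m/50$. Then $x=\frac12+y$ takes values in $[0,1]$ and satisfies $\Phi x=h$. We round $x$ by the method of Beck and Fiala~\cite{BF}. As long as $x$ has fractional coordinates, the vertices lying in more than three of the corresponding entries are fewer than these entries. So we can vary the fractional coordinates, keeping the sums at those vertices fixed, until another coordinate reaches $0$ or $1$. The sum at a vertex changes only when at most three fractional coordinates remain there, so it changes by at most $3$ in total. The final $x$ is the indicator function of the required set $W'$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We prove the bound for a large order $n'$. Put
\[
m=\big\lceil\rho_{n'}^{1/50000}(n')^{2/3}\big\rceil,\qquad n=n'-m.
\]
By~\eqref{eq:mono} we have $\rho_n\le4\rho_{n'}$. Hence $\eps_0n^{2/3}=o(m)$, and also $n^{0.6}\le m\le n^{2/3}$. Take $L$ and $U$ from Lemma~\ref{lem:replace}, take $W$ from Lemma~\ref{lem:adjust}, and let
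\[
S=L\setminus(U\cup W).
\]
Then $|S|\ge n^2-3mn$. We claim that $\cL_{n+m}$ shatters $S$.

Let $A\subseteq S$, and let $Q$ be given by Lemma~\ref{lem:replace}(ii). The edges of $Q$ lie in $\partial A\cup Z$, so
\[
P_0=(S\setminus A)\cup W\cup Q
\]
is a partial Latin square. A triangle in $Q\cap S$ would have no edge in $Z$, so it would lie in $\partial A$ and hence belong to $A$. This is excluded, and so $P_0\cap S=S\setminus A$.

The edges not covered by $P_0$ lie in $\partial U\cup(\partial A\setminus\partial Q)$. Therefore the balanced function $b(v)=n-\deg_{P_0}(v)$ satisfies $0\le b(v)=o(m)$. Apply Lemma~\ref{lem:adjust} with $h=m-3-b$, and put $P=P_0\setminus W'$. Then $P\cap S=S\setminus A$, and
\[
m-6\le n-\deg_P(v)\le m\qquad\text{for every }v.
\]
Since $6n\le m^2$, Lemma~\ref{lem:embed} gives an $L'\in\cL_{n+m}$ with $L'\cap[n]^3=P$. Thus $L'\cap S=S\setminus A$, which proves the claim. Finally,
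\[
(n')^2-\VC(\cL_{n'})\le(n+m)^2-n^2+3mn\le5mn'\le\rho_{n'}^{\,c}\,(n')^{5/3}.\qedhere
\]
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:main} determines the ratio $(n^2-\VC(\cL_n))/n^{5/3}$ up to a constant power, and we made no attempt to optimise $c$. We do not know whether this ratio is $\rho_n^{1+o(1)}$. A proof along our lines would need essentially lossless versions of Lemmas~\ref{lem:free}, \ref{lem:lp} and~\ref{lem:degree}. Any bound in terms of $n$ alone that is sharper in form than Corollary~\ref{cor:main} requires progress on the $(6,3)$-problem itself.

It is natural to ask whether the VC-dimension of Steiner triple systems obeys the same law, and whether that of Latin hypercubes is similarly governed by the hypergraph removal lemma. Our completion step depends on K\"onig's theorem, so both questions would need a substitute for Lemma~\ref{lem:embed}.

\end{document}
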